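\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Indecomposable scattered sequences over every extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Giannoni and Marino constructed sequences of any order $m\ge3$ that are scattered and indecomposable over infinitely many extensions of suitable finite fields. We prove that, for all $q$, $h\ge1$ and $m\ge2$, a single sequence of order $m$ is $h$-scattered and indecomposable over $\F_{q^n}$ for every $n\ge h+3$. This range is optimal. For each such $n$ we also obtain exceptional sequences with a stronger evasiveness property, which we call irreducibility. Finally, we show that a sequence of order $m\ge2$ can be scattered and irreducible over every extension if and only if $m\ge5$, and we classify the sequences of order at most four that are scattered over every extension.
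\end{abstract}

\section{Introduction}

Scattered subspaces \cite{BL} and their generalization, $h$-scattered subspaces \cite{CMPZ}, owe much of their interest to the rank metric: the maximum ones correspond to $\F_{q^n}$-linear maximum rank distance (MRD) codes; see \cite{Sheekey,ZZ}.

In dimension two they are described by scattered polynomials. Such a polynomial is \emph{exceptional} if it stays scattered over infinitely many extensions. By the recent preprint \cite{BGZ}, this happens only for monomials of pseudoregulus type and Lunardon--Polverino binomials.

In higher dimensions the same role is played by the $h$-scattered sequences of order $m$ of Bartoli, Marino, Neri and Vicino \cite{BMNV}, which give maximum $h$-scattered subspaces of $V((h+1)m,q^n)$. Direct sums produce sequences of any order, so the problem is to find \emph{indecomposable} ones. For $h=1$, order two was treated in \cite{BMNV}. The main theorem of Bartoli, Giannoni and Marino \cite{BGM} states that, for $m\ge3$ and under conditions on $I<J$ and $\mathbf A=(\alpha_1,\dots,\alpha_m)\in(\F_{q^n}^*)^m$, the space
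\begin{equation}\label{eq:BGM}
U^{I,J}_{\mathbf A}=\{(x_1,\dots,x_m,\ x_1^{q^I}+\alpha_2x_2^{q^J},\dots,x_m^{q^I}+\alpha_1x_1^{q^J})\}
\end{equation}
is scattered and indecomposable over infinitely many extensions of $\F_{q^n}$. The conditions force $m\mid n$. Indecomposability is deduced from an evasiveness estimate, valid in degree at least $2(mJ+J+1)$ over $\F_q$.

Less is known for $h\ge2$. The spaces in \cite{BGM2} are shown not to be direct sums of spaces of order one. Giannoni \cite{Gia2} obtains indecomposable maximum $h$-scattered subspaces of $V(r,q^n)$ when $n=(h+1)t$, $\gcd(h+1,t)=1$, $t\ge h+2$ and $r>h(h+1)(t+1)$. In the other direction, only direct sums occur for $n\le h+2$; see \cite{Gia1}.

Here we determine all parameters for which indecomposable sequences exist, and we replace ``infinitely many extensions'' by ``every extension''. We do so both for indecomposability and, when $h=1$, for the evasiveness property behind it, called \emph{irreducibility} below. The following hold for every prime power $q$ and every $m\ge2$.
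\begin{itemize}
\item For each $h\ge1$, one sequence with coefficients $0$ and $1$ is $h$-scattered and indecomposable for all $n\ge h+3$. For each such $n$ there is also a sequence over $\F_{q^n}$ that is $h$-scattered and irreducible over $\F_{q^n}$ and infinitely many of its extensions (Theorem \ref{main1}).
\item For $I\ge1$ and $n>2J$ we decide exactly when \eqref{eq:BGM} is indecomposable or irreducible. It always decomposes over some extension (Theorem \ref{thm:BGM}).
\item A sequence of order $m$ that is scattered and irreducible over every extension exists if and only if $m\ge5$ (Theorem \ref{main2}). Our examples have coefficients $0$ and $1$ and work for all $n\ge7$.
\end{itemize}
The last statement concerns $h=1$, the setting of \cite{BGM}; we do not determine the analogous threshold for $h\ge2$. The final section deals with equivalence.

\section{Main Results}

We write $F=\F_{q^n}$, and $\K$ for its algebraic closure. Powers of vectors and matrices with exponent $q^i$ are taken entrywise.

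\begin{definition}[\cite{CMPZ,BMNV}]
An $\F_q$-subspace $U$ of $V(r,q^n)$ is \textbf{$h$-scattered} if it spans $V(r,q^n)$ and meets every $h$-dimensional $F$-subspace in $\F_q$-dimension at most $h$. For $h=1$ it is called \textbf{scattered}. A \textbf{sequence of order $m$} consists of $q$-linearized polynomials $f_1,\dots,f_{hm}$ in $m$ variables and an index $(i_1,\dots,i_m)$. Its space over $F$ is
$$U=\{(x_1^{q^{i_1}},\dots,x_m^{q^{i_m}},f_1(x),\dots,f_{hm}(x)):x\in F^m\}\subseteq V=V((h+1)m,q^n).$$
The sequence has a property over $F$ if $U$ has it. It is \textbf{exceptional} if it is $h$-scattered over infinitely many extensions of $F$.
\end{definition}

We allow exponents $q^i$ with $i<0$. A substitution $x\mapsto x^{q^t}$ removes them and changes only the index.

\begin{definition}
An $F$-subspace $W$ of $V$ is \textbf{tight} if $(h+1)\dim_{\F_q}(U\cap W)\ge n\dim_FW$. The space $U$ is \textbf{irreducible} if only $0$ and $V$ are tight. It is \textbf{decomposable} if $V=W_1\oplus W_2$ with $W_1,W_2\neq0$ and $U=(U\cap W_1)\oplus(U\cap W_2)$.
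\end{definition}

In the language of \cite{BMNV,BGM}, irreducible means $(r,\lceil rn/(h+1)\rceil-1)$-evasive for all $0<r<(h+1)m$. In a decomposition at least one $W_i$ is tight, so irreducible spaces are indecomposable.

\begin{lemma}[{\cite[Lemma 2.1]{Gia2}}]\label{lem:direct}
Let $n\ge h+1$. Then $U$ is $h$-scattered if and only if the sum $\lambda_0U+\dots+\lambda_hU$ is direct for all $\F_q$-independent $\lambda_0,\dots,\lambda_h\in F$.
\end{lemma}

Thus, if $U$ is $h$-scattered, then $(h+1)\dim(U\cap W)\le n\dim W$ for all $W$, and tightness means equality. In that case both summands of a decomposition are tight. So is the intersection of two tight subspaces $W,W'$, because
$$\dim(U\cap W\cap W')+\dim(U\cap(W+W'))\ge\dim(U\cap W)+\dim(U\cap W').$$

\begin{lemma}\label{lem:pair}
Let $h=1$, $n\ge2$, $U=\{(x,f(x)):x\in F^m\}$ and $\Phi_\lambda(x)=f(\lambda x)-\lambda f(x)$. Then $U$ is scattered if and only if $\Phi_\lambda$ is injective for all $\lambda\in F\setminus\F_q$. If so, let $W$ be tight and $X=\{x:(x,f(x))\in W\}$. Then there is an $\F_q$-subspace $Y$ with $\dim Y=\dim X=\frac n2\dim W$ and $\Phi_\lambda X\subseteq Y$ for all $\lambda\in F$.
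\end{lemma}
\begin{proof}
The map $\pi(a,b)=f(a)-b$ has kernel $U$, and $\Phi_\lambda(x)=\pi(\lambda x,\lambda f(x))$. This gives the first claim. For the second take $Y=\pi(W)$.
\end{proof}

A semilinear map of $F^m$ is \emph{irreducible} if its only invariant $F$-subspaces are $0$ and $F^m$. Let $T(x)=Ax^{q^k}$ with $A\in\GL(m,F)$ and $k\ge1$. Put $Q=q^{\gcd(k,n)}$ and $n'=n/\gcd(k,n)$, and let $\chi_T\in\F_Q[z]$ be the characteristic polynomial of the linear map $T^{n'}$.

\begin{lemma}\label{lem:semi}
Let $m\ge2$. Then $T$ is irreducible if and only if $\chi_T$ is irreducible over $\F_Q$, and every monic irreducible polynomial of degree $m$ over $\F_Q$ occurs as $\chi_T$. An irreducible $T$ remains irreducible over $\F_{q^{n\ell}}$ whenever $\ell\equiv1\pmod{k(Q^m-1)}$.
\end{lemma}
\begin{proof}
The first sentence is standard; see \cite[Lemma 2.2]{Gia2} (for $n'=1$ it is linear algebra). Over $\F_{q^{n\ell}}$ the value of $Q$ is unchanged, and the matrix $N$ of $T^{n'}$ is replaced by $N^\ell$. Since $\chi_T$ divides $z^{Q^m-1}-1$, we have $N^\ell=N$.
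\end{proof}

Our first family is a matrix version of Sheekey's twisted Gabidulin codes \cite{Sheekey}.

\begin{definition}
For $T(x)=Ax^{q^{h+1}}$, where $A$ is any $m\times m$ matrix over $F$, put
$$U_T:=\{u(x):x\in F^m\},\qquad u(x):=(x+Tx,\ x^q,\dots,x^{q^h}).$$
\end{definition}

\begin{theorem}\label{thm:scat}
Let $n\ge h+1$. If $Tx=cx$ has no solution with $x\ne0$ and $c\in F^*$, then $U_T$ is $h$-scattered.
\end{theorem}
\begin{proof}
Let $\sum_{j=0}^h\lambda_ju(x_j)=0$ with $x_j\in F^m$ and $\F_q$-independent $\lambda_j$. Put $y_i=\sum_j\lambda_j^{q^{-i}}x_j$. Then $y_1=\dots=y_h=0$ and $y_0+Ty_{h+1}=0$. By Moore's determinant, the vectors $(\lambda_j^{q^{-i}})_j$, $0\le i\le h$, form a basis of $F^{h+1}$. Hence $y_{h+1}$ is a scalar multiple of $y_0$, and the hypothesis gives $y_0=0$. So $y_0=\dots=y_h=0$ and all $x_j$ vanish. Now apply Lemma \ref{lem:direct}.
\end{proof}

Next we find all tight subspaces. We use the concavity of the dimensions of sums of Frobenius conjugates of a code, a familiar invariant \cite{NPH}.

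\begin{theorem}\label{thm:tight}
Let $n\ge h+3$ and $(h,n)\neq(1,4)$. For every $T$, the tight subspaces of $U_T$ are exactly the spaces $W_E=E\times E^q\times\dots\times E^{q^h}$, where $E$ is a $T$-invariant $F$-subspace of $F^m$.
\end{theorem}
\begin{proof}
Each $W_E$ contains $u(E)$, so it is tight. Conversely, let $W$ be tight and write $U_T\cap W=u(X)$. The $F$-space $\mathrm{Hom}_{\F_q}(X,F)$ has dimension $\dim_{\F_q}X$. It is the sum of the spaces $H_i=\langle x_1^{q^i},\dots,x_m^{q^i}\rangle_F$, $i\in\Z/n\Z$, of functions on $X$. Put
$$e_j=\dim(H_1+\dots+H_j)-\dim(H_1+\dots+H_{j-1}).$$
Since $H_{i+1}=H_i^q$, we have $e_1\ge e_2\ge\dots\ge e_n$. Also $e_1=\dim\langle X\rangle_F$ and $\sum e_j=\dim X$.

Let $D$ be the span of the coordinates of $u$, as functions on $X$. Then $\dim D=\dim\langle u(X)\rangle_F\le\dim W$. We have $D\supseteq H_1+\dots+H_h$ and $D+H_{h+1}=H_0+\dots+H_{h+1}$. Therefore $\dim D+e_{h+1}\ge e_1+\dots+e_{h+2}$.

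Put $e=e_{h+2}$ and $a=\sum_{j=1}^h(e_j-e)\ge0$. As $e_{h+1}-e\le a/h$, we obtain
$$\dim W\ge a+(h+1)e,\qquad \dim X\le\frac{h+1}h\,a+ne .$$
Consequently
$$0\ge n\dim W-(h+1)\dim X\ge\Big(n-h-2-\frac1h\Big)a .$$
The factor in brackets is positive. So $a=0$, $\dim X=ne_1$ and $\dim W=(h+1)e_1$. In particular $X$ is an $F$-subspace $E$. The maps $\lambda\mapsto\lambda^{q^i}$, $0\le i\le h+1$, are linearly independent, so $\langle u(E)\rangle_F=(E+TE)\times E^q\times\dots\times E^{q^h}$. Comparing dimensions gives $TE\subseteq E$ and $W=W_E$.
\end{proof}

Let $T_0(x)=(x_2,\dots,x_m,0)^{q^{h+1}}$. Its invariant subspaces are $E_j=\{x:x_{j+1}=\dots=x_m=0\}$, $0\le j\le m$. The excluded case needs its own argument.

\begin{prop}\label{prop:four}
Let $(h,n)=(1,4)$ and $m\ge2$.
\begin{enumerate}
\item The tight subspaces of $U_{T_0}$ are the $W_{E_j}$.
\item If $T$ is invertible and $\chi_T$ is the minimal polynomial over $\F_{q^2}$ of a generator $\beta$ of $\F_{q^{2m}}^*$, then $U_T$ is irreducible.
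\end{enumerate}
\end{prop}
\begin{proof}
Both spaces are scattered by Theorem \ref{thm:scat}. Viewing $U_T$ as a graph over $x^q$, we have $\Phi_\lambda(x^q)=-(v-v^qT)x$, where $v=\lambda-\lambda^{q^{-1}}$. So a tight $W$ with $U_T\cap W=u(X)$ gives a space $Y$ with $(v-v^qT)X=Y$ for all $v\ne0$ of trace zero. Moreover $W=\langle u(X)\rangle_F$.

(a) Let $j$ be minimal with $X\subseteq E_j$. We show $X=E_j$ by induction on $j$, the case $j=0$ being clear. The projections on the $j$-th coordinate satisfy $Y_j=vX_j\ne0$ for all $v$ as above. Hence the field $\{\mu:\mu X_j\subseteq X_j\}$ has at least $q^3$ elements, and $X_j=Y_j=F$.

Since $W\cap W_{E_{j-1}}$ is tight, $X\cap E_{j-1}=E_i$ for some $i<j$. As $E_i\subseteq Y\subseteq E_j$ and $\dim Y=\dim X$, also $Y\cap E_{j-1}=E_i$. Suppose $i<j-1$. Then $x_{j-1}=g(x_j)$ on $X$ and $y_{j-1}=g'(y_j)$ on $Y$, for linearized polynomials $g,g'$. Thus $g'(vz)=vg(z)-v^qz^{q^2}$ for all $z\in F$. The coefficients of $z^{q^2}$ give $g_2'v^{q^2}=g_2v-v^q$ for $q^3$ values of $v$, which is impossible. So $i=j-1$ and $X=E_j$.

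(b) The determinant of $v-v^qT$ over $\F_q$ is a form in the three $\F_q$-coordinates of $v$. If $0\ne X\neq F^m$, this form factors over $\F_q$. Over $\K$, use the coordinates $v_i=v^{q^i}$, subject to $v_0+\dots+v_3=0$. The conjugates of $(v-v^qT)x$ are $v_ix^{q^i}-v_{i+1}A^{q^i}x^{q^{i+2}}$. Separating even and odd $i$, the determinant is
$$\prod_{j\text{ even}}(v_0v_2-\beta^{q^j}v_1v_3)\prod_{j\text{ odd}}(v_1v_3-\beta^{q^j}v_0v_2),\qquad 0\le j<2m.$$
Frobenius permutes these factors transitively. They are irreducible, since
$$v_0v_2-\beta v_1v_3=(v_0+\beta v_1)(v_2+\beta v_1)+(\beta-\beta^2)v_1^2.$$
They are pairwise non-proportional, since the $\beta^{q^j}$ are distinct and $q^j+q^{j'}<q^{2m}-1$ for $j\neq j'$. So the determinant is irreducible over $\F_q$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $q$ be a prime power, $h\ge1$ and $m\ge2$. An indecomposable $h$-scattered sequence of order $m$ over $\F_{q^n}$ exists if and only if $n\ge h+3$. More precisely:
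\begin{enumerate}
\item $U_{T_0}$ is $h$-scattered and indecomposable over $\F_{q^n}$ for every $n\ge h+3$;
\item for every $n\ge h+3$ there is $T$ such that $U_T$ is $h$-scattered and irreducible over $\F_{q^n}$ and over infinitely many of its extensions.
\end{enumerate}
\end{theorem}
\begin{proof}
For $n\le h$ a space of dimension $mn$ cannot span $V$. For $n=h+1$ and $n=h+2$, an $h$-scattered subspace of $V$ of dimension $mn$ is equivalent, respectively, to $\F_q^{(h+1)m}$ and to the direct sum of $m$ copies of $\{(z,z^q,\dots,z^{q^h}):z\in F\}$; see \cite[Section 2]{Gia1}.

Let $n\ge h+3$. Theorem \ref{thm:scat} applies to $T_0$ and to every irreducible $T$. By Theorem \ref{thm:tight} and Proposition \ref{prop:four}, the tight subspaces of $U_{T_0}$ form a chain, which proves (a). For (b) take $T$ irreducible, chosen as in Proposition \ref{prop:four}(b) if $(h,n)=(1,4)$. The claim follows from the same two results and Lemma \ref{lem:semi}.
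\end{proof}

The method also gives an exact form of the main theorem of \cite{BGM}, with a bound on $n$ independent of $m$. Write $U^{I,J}_{\mathbf A}=\{(x,y+Ty):y=x^{q^I}\}$, where $K=J-I$ and $(Ty)_i=\alpha_{i+1}y_{i+1}^{q^K}$, with indices modulo $m$. Put $Q=q^{\gcd(K,n)}$, $n'=n/\gcd(K,n)$, $d=\gcd(m,n')$ and
$$b=\mathrm N_{q^n/Q^d}\big(\alpha_1\alpha_2^{q^K}\cdots\alpha_m^{q^{(m-1)K}}\big).$$

\begin{theorem}\label{thm:BGM}
Let $m\ge2$, $1\le I<J$ and $n>2J$.
\begin{enumerate}
\item $U^{I,J}_{\mathbf A}$ is decomposable if and only if $F^m$ is a direct sum of two nonzero $T$-invariant subspaces. This always happens over some finite extension of $F$.
\item $U^{I,J}_{\mathbf A}$ is irreducible if and only if $\prod_{i=0}^{d-1}(z^{m/d}-b^{Q^i})$ is irreducible over $\F_Q$. If this holds and $\gcd(I,J,n)=1$, then it is scattered and irreducible over $\F_{q^{n\ell}}$ for all $\ell\equiv1\pmod{IK(Q^m-1)}$.
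\end{enumerate}
\end{theorem}
\begin{proof}
For any $W$, define $X$, $H_i$, $e_j$ and $D$ as in the proof of Theorem \ref{thm:tight}. Now $D\supseteq H_0$ and $D+H_1+\dots+H_{J-1}=H_0+\dots+H_J$, so $\dim W\ge e_1+e_{J+1}$. Also $\dim X\le Je_1+(n-J)e_{J+1}$. Hence
$$n\dim W-2\dim X\ge(n-2J)(e_1-e_{J+1})\ge0.$$
So both summands of a decomposition are tight. As before, the tight subspaces are the $X\times X^{q^I}$ with $X^{q^I}$ a $T$-invariant $F$-subspace. This gives the criterion in (a). For sufficiently divisible $\ell$ we have $T^{n\ell/K}=1$ over $\F_{q^{n\ell}}$, and then $T$ fixes a basis by Hilbert's Theorem 90.

The matrix of $T^{n'}$ is monomial, with $d$ cycles of length $m/d$. Its $(m/d)$-th power $(T^m)^{n'/d}$ acts on these cycles as the scalars $b,b^Q,\dots,b^{Q^{d-1}}$. So the polynomial in (b) is $\chi_T$. Finally $\Phi_\lambda(x)=(\lambda^{q^I}-\lambda)y+(\lambda^{q^J}-\lambda)Ty$. If $\gcd(I,J,n)=1$ and $\lambda\notin\F_q$, the two coefficients are not both zero, so $\Phi_\lambda$ is injective for irreducible $T$. Lemma \ref{lem:semi} completes the proof.
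\end{proof}

\section{Irreducibility over every extension}

From now until Section \ref{sec:eq}, $h=1$. The space $U_{T_0}$ is never irreducible, and the spaces in Theorem \ref{main1}(b) split over some extension, as in Theorem \ref{thm:BGM}. To retain irreducibility we start from an alternating matrix of order five. Alternating matrices of odd order are the classical source of spaces of singular matrices with no block triangular form; see \cite{Lovasz}.

\begin{definition}
In the variables $x_0,\dots,x_4$ put
$$p_0=x_1^q+x_4^{q^4},\qquad p_i=x_{i+1}^q+x_{i-1}^{q^{-1}}\quad(i=1,2,3),\qquad p_4=x_0^{q^{-4}}+x_3^{q^{-1}},$$
and $\mathcal P_5:=(p_0,\,p_1,\,p_2+x_2^q,\,p_3,\,p_4)$.

For $m=5+d$ with $d\ge1$, add variables $z_1,\dots,z_d$. For $1\le j\le d$ let $(a_j,b_j)=(3,1)$ if $j$ is odd and $(a_j,b_j)=(0,2)$ if $j$ is even, except that $a_d=5$. With $z_{d+1}:=x_4$ and $b_{d+1}:=4$, put
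$$g_j=z_j^{q^{b_j-a_j}}+z_{j+1}^{q^{b_{j+1}-a_j}},\qquad \mathcal P_m:=(p_0+z_1^q,\,p_1,\dots,p_4,\,g_1,\dots,g_d).$$
The index is $(0,\dots,0)$.
\end{definition}

Note that $|b_{j+1}-a_j|=1$ and $2\le|b_j-a_j|\le4$ for $1\le j\le d$.

We study $\Phi_\lambda$ after extending scalars from $\F_q$ to $\K$. Identify $F\otimes\K$ with $\K^{\Z/n\Z}$ through $a\mapsto(a^{q^i})_i$. As $\Phi_\lambda(x)$ is $\F_q$-bilinear, $\Phi_\lambda$ is then defined for every $\lambda=(\lambda_i)\in\K^{\Z/n\Z}$. A monomial $x^{q^t}$ in a component of the sequence contributes $(\lambda_{i+t}-\lambda_i)x^{q^{i+t}}$ to the $i$-th conjugate of that component of $\Phi_\lambda$. Put $u_i=\lambda_{i+1}-\lambda_i$, and call $\lambda$ \emph{admissible} if all $u_i\ne0$. Elements of $F\setminus\F_q$ are admissible.

A \emph{pair} consists of $\K$-subspaces $X,Y$ of equal dimension with $\Phi_\lambda X\subseteq Y$ for all $\lambda$. It is \emph{trivial} if $X$ is zero or the whole space. By Lemma \ref{lem:pair}, a tight subspace other than $0,V$ of a scattered space gives a nontrivial pair. This pair is stable under the semilinear Frobenius map, which shifts the coordinates cyclically.

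For $s\in\Z/n\Z$ and $0\le i\le4$ let $y^{(s)}_i$ be the coordinate $x_i^{q^{s+i}}$, with basis vector $\be_i^{(s)}$. In the target, let $\br_i^{(s)}$ correspond to the $(s+i)$-th conjugate of the $i$-th component. The polynomials $p_i$ contribute to $\Phi_\lambda$ the diagonal blocks $\Theta_s$ given by
$$(\Theta_sy)_i=w_iy_{i+1}-w_{i-1}y_{i-1}\qquad(i\in\Z/5\Z),$$
where $w_i=u_{s+i}$ for $0\le i\le3$ and $w_4=-(w_0+\dots+w_3)$. Define $\kappa^{(s)}$ by $\kappa_i^{(s)}=w_{i+1}w_{i+3}$. Then $\Theta_s$ is alternating and $\Theta_s\kappa^{(s)}=0$. The principal submatrix omitting $i$ has Pfaffian $\pm\kappa_i^{(s)}$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa^{(s)}=-\be_i^{(s)}\quad\text{if } w_{i+1}=1,\ w_{i+3}=-1\text{ and the other $w_j$ vanish.}
\end{equation}

\begin{theorem}\label{thm:pent}
For all $q$ and $m\ge5$, the sequence $\mathcal P_m$ is scattered over $\F_{q^n}$ for every $n\ge2$, and irreducible for every $n\ge7$.
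\end{theorem}
\begin{proof}
In both cases below, irreducibility comes from an operator of rank one, in the spirit of Norton's test \cite{HR}.

\textbf{Case 1.} $m=5$.

The equation $\Phi_\lambda y=c$ reads $\Theta_sy^{(s)}+u_{s+2}\,y_2^{(s+1)}\br_2^{(s)}=c^{(s)}$ for all $s$. Multiplying by $\kappa^{(s)}$ gives $u_su_{s+2}u_{s+3}\,y_2^{(s+1)}=\kappa^{(s)}\cdot c^{(s)}$. For admissible $\lambda$ it follows that
\begin{equation}\label{eq:inv}
y^{(s)}=\Theta_s^+c^{(s)}+\frac{\kappa^{(s-1)}\cdot c^{(s-1)}}{u_{s-1}u_su_{s+1}u_{s+2}u_{s+3}}\,\kappa^{(s)}.
\end{equation}
Here $\Theta_s^+$ is the inverse of the principal submatrix omitting $2$, padded with zeros. Its entries have denominator $u_su_{s+3}$. So $\Phi_\lambda$ is invertible and $\mathcal P_5$ is scattered.

Let $n\ge7$. We claim that \emph{if $(X,Y)$ is a pair and $X$ contains every $\be_4^{(s)}$, then $X$ is the whole space}. Since $\Phi_\lambda\be_4^{(s)}=w_3\br_3^{(s)}-w_4\br_0^{(s)}$, the space $Y$ contains all $\br_0^{(s)}$ and $\br_3^{(s)}$. By \eqref{eq:inv}, $X$ contains
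$$u_{s-1}u_{s+1}u_{s+3}\,\Phi_\lambda^{-1}\br_0^{(s-1)}=u_{s-1}u_{s+1}u_{s+3}\,\Theta_{s-1}^+\br_0^{(s-1)}+\kappa^{(s)}.$$
The denominator of $\Theta^+_{s-1}$ is $u_{s-1}u_{s+2}$. By Zariski density, $\kappa^{(s)}\in X$ whenever $u_{s+1}u_{s+3}=0$. So $\be_1^{(s)},\be_2^{(s)},\be_3^{(s)}\in X$ by \eqref{eq:kappa}. Their images are
$$w_0\br_0^{(s)}-w_1\br_2^{(s)},\qquad w_1(\br_1^{(s)}+\br_2^{(s-1)})-w_2\br_3^{(s)},\qquad w_2\br_2^{(s)}-w_3\br_4^{(s)}.$$
Hence $Y$ contains every $\br_i^{(s)}$, which proves the claim.

Now let $(X,Y)$ be a Frobenius-stable pair. Choose $\lambda$ affine in a parameter $t$, with $u_{-1}=u_1=u_3=t$, $u_0=1$, $u_2=-1$, and the other $n-5\ge2$ differences nonzero at $t=0$. As $n\ge7$, the only five consecutive residues containing $-1,1,3$ are $-1,\dots,3$. By \eqref{eq:inv} and \eqref{eq:kappa}, $t^3\Phi_\lambda^{-1}$ is regular at $t=0$, with value $c\mapsto-c_0^{(-1)}\be_4^{(0)}$. This map sends $Y$ into $X$. By Frobenius stability, either all $\be_4^{(s)}$ lie in $X$, or all $\br_0^{(s)}$ lie in $Y^\perp$. In the first case the claim applies.

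In the second case, let $\iota$ be the coordinate permutation $(s,i)\mapsto(-s-4,4-i)$, and put $\lambda'_a=-\lambda_{-a}$. The entry of $\Phi_\lambda$ in row $(s,i)$ and column $(s',j)$ is $\lambda_{s'+j}-\lambda_{s+i}$ if $s'=s$ and $j\equiv i\pm1\pmod 5$, or if $s'=s+1$ and $i=j=2$. It is zero otherwise. Hence $\Phi_\lambda^\top=\iota\,\Phi_{\lambda'}\iota$, and $(\iota Y^\perp,\iota X^\perp)$ is a pair. The claim applies to it, so $Y=0$. In both cases $(X,Y)$ is trivial.

\textbf{Case 2.} $m=5+d$ with $d\ge1$.

Adjoin to $y^{(s)}$ the coordinates $z_j^{q^{s+b_j}}$, and to the target the $(s+a_j)$-th conjugates of the components $g_j$. Then $\Phi_\lambda$ is a direct sum of $n$ blocks, which are shifts of one another. We work in the block $s=0$ and drop the superscripts. Call the new coordinates $\zeta_1,\dots,\zeta_d$, and the new basis vectors of the target $\rho_1,\dots,\rho_d$. With $\zeta_{d+1}=y_4$ and $\rho_0=\br_0$,
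$$\Phi_\lambda(y,\zeta)=\Theta_0y+u_0\zeta_1\rho_0+\sum_{j=1}^d\big((\lambda_{b_j}-\lambda_{a_j})\zeta_j+(\lambda_{b_{j+1}}-\lambda_{a_j})\zeta_{j+1}\big)\rho_j.$$
Suppose this vanishes for an admissible $\lambda$. Multiplying the first five coordinates by $\kappa$ gives $u_0u_1u_3\zeta_1=0$. Then $\zeta_1,\dots,\zeta_d,y_4$ vanish in turn. Since $\kappa_4=u_0u_2\ne0$, we get $y=0$. So $\mathcal P_m$ is scattered.

Let $n\ge7$ and let $(X,Y)$ be a pair inside this block. Suppose first that $\rho_d\in Y$. As $\Phi_\lambda(\kappa,0)=-u_0u_2u_4\rho_d$, we have $(\kappa,0)\in X$ for admissible $\lambda$, hence for all $\lambda$. So all $\be_i\in X$ by \eqref{eq:kappa}, and the images of $\be_1$ give $\rho_0\in Y$. If $\rho_{j-1}\in Y$, an admissible $\lambda$ with $\lambda_{a_j}=\lambda_{b_j}$ shows that $X$ contains the basis vector of $\zeta_j$. Its images then give $\rho_j\in Y$. Thus $X$ is the whole block.

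Suppose now that $\rho_d\notin Y$. If $\lambda$ is the indicator vector of the index $5$, then $\Phi_\lambda(y,\zeta)=-(\zeta_d+y_4)\rho_d$. So $y_4=-\zeta_d$ on $X$, and the $\rho_d$-coordinate of $\Phi_\lambda$ on $X$ is $(\lambda_{b_d}-\lambda_4)\zeta_d$. Take $\lambda$ admissible with $\lambda_{b_d}=\lambda_4$. Then this coordinate vanishes on $Y=\Phi_\lambda X$, and therefore $\zeta_d=0$ on $X$. If $\zeta_{j+1}=0$ on $X$, the same argument with $\rho_j$ and $\lambda_{b_j}=\lambda_{a_j}$ gives $\zeta_j=0$ on $X$. So $\zeta=0$ on $X$, and $Y$ lies in the image of $\Theta_0$ for every admissible $\lambda$. Then $Y$ is orthogonal to all values of $\kappa$, and $Y=0$ by \eqref{eq:kappa}.

Fix an admissible $\lambda^*$. We have shown that each block is a simple module for the algebra generated by the maps $\Phi_{\lambda^*}^{-1}\Phi_\lambda$. If $\lambda$ is the indicator vector of $a$, its rank on the block $s$ is one for $a=s+5$, at least two for $a=s,\dots,s+4$, and zero otherwise. So the blocks are pairwise non-isomorphic, and in any pair $X$ is a sum of blocks. Frobenius permutes the blocks transitively, so a Frobenius-stable pair is trivial.
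\end{proof}

\section{Sequences of order at most four}

We show that the bound $m\ge5$ is sharp. The idea is to reduce to spaces whose coordinates are Frobenius powers of linear forms, and we study these first.

A \emph{configuration} in an $m$-dimensional $\K$-space $L$ is a family of subspaces $C_a$, $a\in\Z$, whose dimensions add up to $2m$. It is \emph{semistable} if
$$\sum_a\dim(C_a\cap S)\le2\dim S$$
for every subspace $S$, and \emph{stable} if the inequality is strict for $S\neq0,L$. Let $\ell_1,\dots,\ell_{2m}$ be the union of bases of the $C_a$, with $\ell_i$ taken from $C_{a_i}$. Let $P(t)$ be the determinant of the matrix with rows $(\ell_i\mid t_{a_i}\ell_i)$, where the $t_a$ are indeterminates. Up to a nonzero constant it does not depend on the bases.

\begin{lemma}\label{lem:P}
Let $m\le4$. A semistable configuration has $P\ne0$. If it is stable and $m\ge2$, then $P$ has no factor $t_a-t_b$.
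\end{lemma}
\begin{proof}
Take a stable configuration with $m\ge2$, and two nonzero members $C_a,C_b$ with $\dim C_a\ge\dim C_b$. Stability gives $C_a\cap C_b=0$. We claim that merging them into the single member $C_a\oplus C_b$ gives a semistable configuration.

If $\dim C_b=1$, each sum $\sum_c\dim(C_c\cap S)$ grows by at most one, and the claim follows. Otherwise $m=4$, both dimensions are $2$, and $C_a\oplus C_b=L$. The other members span $L$, since a hyperplane containing them would have sum at least $4+1+1=6$. So their sum is direct and they contribute at most $\dim S$. This proves the claim.

The determinant of the merged configuration is $P|_{t_a=t_b}$, so the second assertion follows from the first. We prove the first by induction on $m$ and then on the number of nonzero members. For $m=1$, $P$ is a nonzero multiple of some $t_b-t_a$. For a stable configuration with $m\ge2$, merge two members. Otherwise equality holds for some $S\ne0,L$. The configurations induced on $S$ and $L/S$ are then semistable, and $P$ is, up to a constant, the product of their determinants.
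\end{proof}

\begin{lemma}\label{lem:spec}
Let $m\le4$ and $P\ne0$, and let $p(\lambda)$ be the value of $P$ at $t_a=\lambda^{q^{-a}}$. Then $p$ has finitely many zeros in $\K$. If they all lie in $\F_q$, then $P$ is a constant times a product of factors $t_{a+1}-t_a$.
\end{lemma}
\begin{proof}
After reversing and shifting the labels, and replacing $\lambda$ by a Frobenius power, we may assume that the labels are nonnegative and $t_a=\lambda^{q^a}$. The determinant with rows $(s_{a_i}\ell_i\mid t_{a_i}\ell_i)$ is an $\mathrm{SL}_2$-invariant of the vectors $(s_a,t_a)$. In every characteristic these invariants have a basis of standard products of $2\times2$ minors \cite{DP}. So $P$ is a linear combination of products
$$[\mathsf T]=\prod_{k=1}^m(t_{j_k}-t_{i_k}),\qquad i_1\le\dots\le i_m,\quad j_1\le\dots\le j_m,\quad i_k<j_k,$$
in which each label $a$ occurs $\dim C_a$ times. The multiset $\{i_k\}$ determines $\mathsf T$. Put $o(\mathsf T)=\sum_kq^{i_k}$.

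We claim that $o$ is injective. Suppose $\mathsf T\ne\mathsf T'$ have the same value. Let $i$ be the least label with different multiplicities in $\{i_k\}$ and $\{i'_k\}$. These multiplicities are congruent modulo $q$, so they differ by at least two. Hence in one of $\mathsf T,\mathsf T'$ the label $i$ occurs at least twice among the $j_k$. So at least two of the $i_k$ are smaller than $i$, and these are common to both multisets. Cancelling them leaves two equal sums of $m-2\le2$ powers of $q$. Such sums have the same terms, a contradiction.

Let $\Omega=\sum_aq^a\dim C_a$. After the substitution, $[\mathsf T]$ has degree $\Omega-o(\mathsf T)$ and vanishes to order exactly $o(\mathsf T)$ at each point of $\F_q$. Also $o(\mathsf T)\le\Omega/(q+1)$, with equality exactly when $j_k=i_k+1$ for all $k$. Choose $\mathsf T$ occurring in $P$ with $o(\mathsf T)$ minimal. By the claim, $p$ is a nonzero polynomial of degree $\Omega-o(\mathsf T)$ with exactly $q\,o(\mathsf T)$ roots in $\F_q$, counted with multiplicity. If it has no other root, then $o(\mathsf T)=\Omega/(q+1)$. So $\mathsf T$ is the only term, and it has the stated form.
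\end{proof}

Let $R=\K[\tau,\tau^{-1}]$, with $\tau a=a^q\tau$. This ring is left and right Euclidean. The linearized polynomials in $m$ variables, with negative exponents allowed, form a free left $R$-module $M$ of rank $m$, where $\tau c=c^q$.

Let $\bx$ be an $R$-basis of $M$. Each $c\neq0$ is uniquely $\sum_j\tau^j\ell_j$ with $\ell_j\in\langle\bx\rangle_\K$. Let $\ord_\bx c$ and $\deg_\bx c$ be the least and the largest $j$ with $\ell_j\ne0$. The corresponding $\ell_j$ are the \emph{initial} and the \emph{leading form} of $c$.

Fix a reference basis. For an $R$-independent $m$-tuple $B$, let $\ord B$ and $\deg B$ be the order and the degree in $\tau$ of the Dieudonn\'e determinant of its matrix; see \cite{Taelman}. Both are additive on products of matrices. Triangularizing over $R$ shows that $\ord B\le\deg B$, with equality exactly when $B$ is a basis. In that case we write $\delta(B)$ for the common value. Moreover
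\begin{equation}\label{eq:det}
\delta(\bx)+\sum_{c\in B}\ord_\bx c\le\ord B,\qquad \deg B\le\delta(\bx)+\sum_{c\in B}\deg_\bx c,
\end{equation}
with equality exactly when the initial forms, respectively the leading forms, are independent. To see this, factor a power of $\tau$ out of each row and triangularize over $\K[\tau]$, respectively $\K[\tau^{-1}]$.

Let $C\subseteq M$ be a $\K$-subspace with basis $c_1,\dots,c_{2m}$. Call $(M,C)$ \emph{universal} if the elements $(c_i,\lambda c_i)$ form an $R$-basis of $M\oplus M$ for every $\lambda\in\K\setminus\F_q$. This does not depend on the basis of $C$, and it implies
\begin{equation}\label{eq:ss}
\dim_\K(C\cap N)\le2\rk N\quad\text{for every submodule }N.
\end{equation}
If equality holds for a direct summand $N$, then the induced objects on $N$ and $M/N$ are universal, by block triangularity. Call $(M,C)$ \emph{stable} if this happens only for $N=0,M$.

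\begin{prop}\label{prop:stable}
If $(M,C)$ is universal and stable and $1\le m\le4$, then $m=1$ and $C=\langle x,\tau x\rangle_\K$ for a generator $x$ of $M$.
\end{prop}
\begin{proof}
The first step adapts Langton's semistable reduction \cite{Langton}; compare \cite{Hirai}.

\textbf{Step 1.} For $\lambda\notin\F_q$, let $\Delta(\lambda)$ be the value of $\delta$ on the basis $(c_i,\lambda c_i)$ of $M\oplus M$. It does not depend on the basis of $C$. For all bases $\bx,\by$ of $M$, \eqref{eq:det} gives
$$\mu:=2\delta(\bx)+\sum_i\ord_\bx c_i\ \le\ \Delta(\lambda)\ \le\ \nu:=2\delta(\by)+\sum_i\deg_\by c_i .$$
Choose $\bx$, $\by$ and the $c_i$ so that $\mu$ is maximal and $\nu$ is minimal. One basis of $C$ serves for both, since two filtrations of a vector space have a common adapted basis. Put $a_i=\ord_\bx c_i$ and $b_i=\deg_\by c_i$, and let $\ell_i$ be the initial form of $c_i$. By maximality, the $\ell_i$ with $a_i=a$ are independent. Their spans $C_a$ form a configuration.

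This configuration is semistable. Otherwise, after $\K$-linear changes of $\bx$ and of the $c_i$ of equal order, some $S=\langle x_1,\dots,x_e\rangle_\K$ contains $k>2e$ of the $\ell_i$. Replace $x_j$ by $\tau x_j$ for $j>e$. Then $\delta(\bx)$ grows by $m-e$. The order of $c_i$ does not drop if $\ell_i\in S$, and drops by at most one otherwise. So $\mu$ grows by at least $2(m-e)-(2m-k)>0$, a contradiction. Symmetrically, the leading forms with respect to $\by$ form a semistable configuration.

The initial form of $(c_i,\lambda c_i)$ is $(\ell_i,\lambda^{q^{-a_i}}\ell_i)$. By Lemmas \ref{lem:P} and \ref{lem:spec}, these forms are independent for all but finitely many $\lambda$. The same holds for the leading forms. For such $\lambda$ we get $\mu=\Delta(\lambda)=\nu$.

\textbf{Step 2.} By \eqref{eq:ss}, any $k$ of the $c_i$ have rank at least $k/2$. By Edmonds' theorem \cite{Edmonds}, a matroid with this property is a union of two independent sets. So the $c_i$ split into two $R$-independent $m$-tuples $B_1,B_2$. For $B=B_1,B_2$,
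$$\delta(\bx)+\sum_{c_i\in B}a_i\le\ord B\le\deg B\le\delta(\by)+\sum_{c_i\in B}b_i.$$
Since $\mu=\nu$, equality holds throughout. Thus $B_1$ and $B_2$ are bases of $M$, each with independent initial forms and independent leading forms.

Write an element of one of these bases in terms of the other, $c_j=\sum_ir_{ji}c_i$. The independence prevents cancellation, so $r_{ji}\ne0$ implies
\begin{equation}\label{eq:r}
a_j-a_i\le\ord r_{ji}\le\deg r_{ji}\le b_j-b_i,
\end{equation}
and in particular $b_i-a_i\le b_j-a_j$. Consider the $c_i$ for which $b_i-a_i$ is minimal. Those in $B_1$ and those in $B_2$ generate the same nonzero direct summand $N$, and equality holds in \eqref{eq:ss}. By stability $N=M$, so $b_i-a_i$ is constant. By \eqref{eq:r}, $r_{ji}\in\K\tau^{a_j-a_i}$. Taking the $\tau^{-a_i}c_i$, $c_i\in B_1$, as a new basis $\bx$, we obtain
$$c_j=\tau^{a_j}\ell_j,\qquad\ell_j\in\langle\bx\rangle_\K,\qquad j=1,\dots,2m.$$

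\textbf{Step 3.} The configuration of these $\ell_j$ is stable, as one sees by applying stability to the submodules $RS$. Universality says that $p(\lambda)\ne0$ for $\lambda\notin\F_q$. By Lemma \ref{lem:spec}, $P$ is a constant times a product of factors $t_{a+1}-t_a$. Lemma \ref{lem:P} forces $m=1$, and then $|a_1-a_2|=1$.
\end{proof}

\begin{theorem}\label{thm:tri}
A sequence of order $m\le4$ is scattered over all finite extensions of $\F_{q^n}$, $n\ge2$, if and only if it can be brought to the triangular form
$$\big(x_1,\dots,x_m,\ x_1^q,\ x_2^q+g_2(x_1),\ \dots,\ x_m^q+g_m(x_1,\dots,x_{m-1})\big)$$
by a change of variables in $\GL(m,R)$ and a change of coordinates in $\GL(2m,\K)$. Here the $g_i$ are linearized polynomials over $\K$.
\end{theorem}
\begin{proof}
Let $c=(c_1,\dots,c_{2m})$ be the coordinate functions. The sequence is scattered over all finite extensions if and only if $(x,y)\mapsto c(x)+\lambda c(y)$ is injective on $\K^{2m}$ for every $\lambda\in\K\setminus\F_q$. This condition is preserved by both kinds of change. It holds for the triangular form, where $\Phi_\lambda$ is triangular with diagonal entries $(\lambda^q-\lambda)\tau$.

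Conversely, assume the condition. A matrix over $R$ can be diagonalized by invertible row and column operations, and every non-unit of $R$ has a nonzero root in $\K$. So the matrix with rows $(c_i,\lambda c_i)$ is invertible, and $(M,C)$ is universal for $C=\langle c_1,\dots,c_{2m}\rangle_\K$. Take a filtration of $M$ by direct summands $N_i$ with stable universal quotients. By Proposition \ref{prop:stable}, each quotient has rank one, and there are $x_i,x_i'\in C\cap N_i$ such that $x_i$ generates $N_i/N_{i-1}$ and $x_i'-\tau x_i\in N_{i-1}$. The $x_i$ form a basis of $M$, and the $x_i,x'_i$ form a basis of $C$. This is the stated form.
\end{proof}

This yields the second main result.

\begin{theorem}\label{main2}
Let $q$ be a prime power and $m\ge2$. There exist $n$ and a sequence of order $m$ over $\F_{q^n}$ that is scattered and irreducible over every finite extension of $\F_{q^n}$ if and only if $m\ge5$.
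\end{theorem}
\begin{proof}
For $m\ge5$ use Theorem \ref{thm:pent}. For $m\le4$, the changes in Theorem \ref{thm:tri} and their inverses are defined over some $\F_{q^{n\ell}}$. Over this field, the vectors with $x_1=\dots=x_{m-1}=0$ form an $\F_q$-space of dimension $n\ell$ inside a two-dimensional subspace. That subspace is tight.
\end{proof}

\section{Equivalence issue}\label{sec:eq}

We return to arbitrary $h$. Theorem \ref{thm:tight} also decides equivalence within the family $U_T$.

\begin{theorem}
Let $n\ge h+3$ and $(h,n)\ne(1,4)$. Then $U_T$ and $U_{T'}$ are $\GL((h+1)m,q^n)$-equivalent if and only if $T'=gTg^{-1}$ for some $g\in\GL(m,q^n)$.
\end{theorem}
\begin{proof}
Given $g$, use $\mathrm{diag}(g,g^q,\dots,g^{q^h})$. Conversely, the graph of an equivalence is a tight subspace for $U_T\oplus U_{T'}=U_{T\oplus T'}$. So it equals $W_E$, where $E\subseteq F^m\oplus F^m$ is invariant, has dimension $m$, and meets both summands trivially. Thus $E$ is the graph of some $g\in\GL(m,q^n)$ with $gT=T'g$.
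\end{proof}

\begin{cor}
Under the same hypotheses, let $m\ge2$ and $Q=q^{\gcd(h+1,n)}=p^e$ with $p$ prime. Let $I_Q(m)$ be the number of monic irreducible polynomials of degree $m$ over $\F_Q$. Then the exceptional sequences $U_T$ give at least $I_Q(m)/e$ pairwise $\Gamma\mathrm L$-inequivalent irreducible $h$-scattered subspaces of $V((h+1)m,q^n)$.
\end{cor}
\begin{proof}
Conjugate maps have the same $\chi_T$, and a field automorphism acts on $\chi_T$ through $\mathrm{Aut}(\F_Q)$, which has order $e$. Now use Lemma \ref{lem:semi} and Theorems \ref{thm:scat} and \ref{thm:tight}.
\end{proof}

\end{document}
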